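\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}
\newcommand{\maps}{\colon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A complete set of moves for open Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lumping together hidden states of an open Markov process leaves its inputs and outputs behaving as before. We prove a converse in local form. Two open Markov processes have the same time-dependent behavior if and only if they are joined by a finite chain of elementary coarse-grainings and their inverses. Each of these deletes a state with no inflow, merges a pair of states, or collapses a `ring' of states. This gives a complete equational theory of open Markov processes. We also find exactly how large the moves must be. For processes whose hidden cycles have length at most $n$, where $n \ge 3$, moves on $n+1$ states suffice, and no system of moves on $n$ states does. For processes whose hidden cycles have thermodynamic affinity at most $F$, moves on $N$ states suffice precisely when $F \le 2\pi\cot(\pi/N)$. Thus two-state moves account for every equivalence between detailed balanced processes, while in general no moves of bounded size are enough.
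\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An `open Markov process' is a continuous-time Markov process on a finite set, together with some states where probability can be fed in or drawn off. We call these the `boundary' states and call the others `hidden'. Here are two examples with boundary $\{a,b\}$:
\[
\begin{tikzpicture}[->,>=stealth,thick,scale=0.9,st/.style={circle,draw,inner sep=1pt,minimum size=6mm}]
\node[st] (a) at (0,0) {$a$};
\node[st] (1) at (1.6,0) {$x_1$};
\node[st] (2) at (3.1,1.4) {$x_2$};
\node[st] (3) at (3.1,-1.4) {$x_3$};
\node[st] (b) at (5.4,0) {$b$};
\path (a) edge node[above] {$3$} (1)
(1) edge node[above left] {$2$} (2)
(2) edge node[right,pos=0.25] {$2$} (3)
(3) edge node[below left] {$2$} (1)
(1) edge node[above,pos=0.7] {$5$} (b)
(2) edge node[above right] {$5$} (b)
(3) edge node[below right] {$5$} (b);
\node[st] (c) at (7.6,0) {$a$};
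\node[st] (x) at (9.3,0) {$x$};
\node[st] (d) at (11,0) {$b$};
\path (c) edge node[above] {$3$} (x) (x) edge node[above] {$5$} (d);
\end{tikzpicture}
\]
The labels are transition rates. In the first process, probability leaks to $b$ at rate $5$ wherever it sits on the triangle. So no experiment at $a$ and $b$ can tell the two processes apart, even with inflows that vary in time. We say they have the same `behavior'.

The second process is a coarse-graining of the first. Baez and Courser \cite{BC}, building on work of Baez, Fong and Pollard \cite{BFP}, made such coarse-grainings the 2-morphisms of a double category, and proved that they are compatible with composition and with steady-state black-boxing. This makes coarse-graining a sound way to reason about a large process one piece at a time. But is it complete? When two processes have the same behavior, can we always turn one into the other by rewriting small pieces? And how small can the pieces be?

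We answer these questions using three kinds of `move' on hidden states:
\begin{enumerate}
\item deleting a state into which nothing flows,
\item merging two states,
\item collapsing a `ring': a directed cycle of states with equal mean holding times, like the triangle above.
\end{enumerate}
The last two are allowed when the process is lumpable, either in the usual sense or in the dual sense. Every move can also be run backwards. Our main result, Thm.\ \ref{thm:main}, says that
\begin{quote}
\emph{two open Markov processes have the same behavior if and only if they are joined by a finite chain of these moves.}
\end{quote}
So these moves do for open Markov processes what the Reidemeister moves do for knot diagrams.

Together with Thm.\ \ref{thm:sharp}, this result also determines which rings are needed.
\begin{enumerate}
\item Suppose that no cycle of hidden states in either process is longer than $n$, where $n \ge 3$. Then rings of length at most $n+1$ suffice. Rules that rewrite at most $n$ hidden states do not, however they are chosen.
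\item Suppose that every cycle of hidden states has affinity at most $F$. Here the `affinity' of a cycle is the entropy produced by going around it once. Then moves on at most $N$ states suffice when $F \le 2\pi\cot(\pi/N)$. For larger $F$, no rules on at most $N$ hidden states do.
\end{enumerate}
Taking $N=2$, we see that detailed balanced processes need no rings at all. Rings express laws that belong to systems out of equilibrium, and the required length grows linearly with the driving force. The hypotheses in (i) and (ii) concern only the two ends of the chain. We do not bound the length of the chain or the size of the processes along it.

The extra state in (i) shows where the difficulty lies. Take two identical directed triangles, fed by different inputs, each leaking from one vertex into a common output. Clearly a single triangle would do the same job. Yet merging them requires a detour through a ring of length four. The moves do not include permission to copy a subprocess, and much of our work goes into deriving it.

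We define behavior in Section \ref{sec:behavior} and the moves in Section \ref{sec:moves}. In Section \ref{sec:networks} we set conservation of probability aside and work with positive linear systems. In Section \ref{sec:semiring} we show that a feedback loop built from a ring can be copied once it is in series with a more slowly decaying state. This yields a commutative semiring of systems for which the moves are complete. In Section \ref{sec:loops} we reduce every system to this semiring, by turning on its feedback loops a little at a time. We return to Markov processes in Section \ref{sec:completeness}, and prove the lower bounds in Section \ref{sec:sharp}.

Several lines of earlier work are close to ours. B\'eal, Lombardy and Sakarovitch \cite{BLS} joined equivalent weighted automata by intertwining matrices, over semirings such as $\mathbb{N}$, and Sokolova and Woracek \cite{SW} did so over the nonnegative reals. These intertwiners are global: they can involve every state at once. Equational axioms for automata go back to Conway \cite{Conway}. Complete systems, with one identity for each finite group, were obtained by Krob \cite{Krob} for regular languages and by Bloom and \'Esik \cite{BE} for series over $\mathbb{N}$. These systems include the distributive law, which copies an arbitrary subexpression. Our ring move is a special case of Conway's identity for a cyclic group, and Cor.\ \ref{cor:finite} is an analogue of Redko's theorem that the identities of regular languages have no finite basis \cite{Redko}. If negative weights are allowed the situation is different, since signal flow diagrams have a complete set of rules of bounded size \cite{BaezErbele,BSZ}.

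We also borrow from the theory of phase-type distributions, which are the absorption times of finite Markov processes. Lemma \ref{lem:acyclic} rests on Cumani's normal form for acyclic processes \cite{Cumani} and on theorems of O'Cinneide \cite{OC90,OC91}. The idea of supplying each pair of nonreal poles with a ring is due to Mocanu and Commault \cite{MC}, and Lemma \ref{lem:full} is a variant of their realization theorem; see also Horv\'ath and Telek \cite{HT} and Peralta \cite{Peralta}. These authors construct a convenient process with a given behavior, whereas we must reach it by moves from a given process. Finally, splitting and merging states is the basis of Williams's theory of shifts of finite type. The strategy of cutting a continuous path into small steps comes from the path methods that Kim and Roush developed for that theory \cite{BKR}.

\subsection*{Notation and Terminology}

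For a map $p \maps X \to X'$ of finite sets, $p_* \maps \R^X \to \R^{X'}$ sums over fibers and $p^*$ is its transpose. We write $\delta_x$ for a standard basis vector, $\one$ for a row of ones, $A_{YZ}$ for a block of a matrix $A$, and $A_Z$ for $A_{ZZ}$. The variable in Laplace transforms is $z$. If $\phi$ is a rational function that is finite at infinity, its \define{density} is the function of $t \ge 0$ with Laplace transform $\phi - \phi(\infty)$.

A real square matrix $A$ is \define{Metzler} if its off-diagonal entries are nonnegative. Its graph has an edge $x \to y$ when $x \ne y$ and $A_{yx} > 0$. A \define{cycle} is a directed cycle of distinct vertices, and a \define{class} is a strongly connected component. The \define{root} $\rho(A)$ is the largest real part of an eigenvalue. By Perron--Frobenius theory it is itself an eigenvalue. If $A$ is irreducible, then $\rho(A)$ is simple, has positive left and right eigenvectors, exceeds the real part of every other eigenvalue, and exceeds the root of every proper principal submatrix.

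\section{The behavior of an open Markov process}
\label{sec:behavior}

We use the framework of \cite{BC}. A Metzler matrix is \define{infinitesimal stochastic} if its columns sum to zero.

\begin{defn}
An \define{open Markov process} is a pair of injections of finite sets $S \stackrel{i}{\to} X \stackrel{o}{\leftarrow} T$ with an infinitesimal stochastic matrix $H$ on $X$. Its \define{boundary} is $\partial = i(S) \cup o(T)$, and its set of \define{hidden states} is $V = X \setminus \partial$. Its \define{behavior} is the function $t \mapsto \exp(tH)_\partial$.
\end{defn}

Whenever we compare two processes we assume they share the cospan $S \to \partial \leftarrow T$. We identify processes that differ only in the names of their hidden states.

To see what the behavior means, solve the open master equation
\[ \frac{dv}{dt} = Hv + i_* I - o_* O \]
with $v(0) = 0$. The boundary values of $v$ are the convolution of the behavior with $i_* I - o_* O$. So two processes have the same behavior just when they respond alike to all inflows $I$ and outflows $O$. The Laplace transform of the behavior is the inverse of the Schur complement
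\begin{equation}
\label{eq:schur}
\Lambda(z) = z - H_\partial - H_{\partial V}(z - H_V)^{-1} H_{V \partial}.
\end{equation}
Thus knowing the behavior amounts to knowing $H_\partial$ and the last term of Eq.\ \eqref{eq:schur}. If every hidden state can reach the boundary, $\Lambda(0)$ gives the steady-state black-boxing of \cite{BC}.

The size of the moves we need depends on how strongly a process can oscillate. To measure this, let $\Sigma_2(a) = (-\infty,a)$, and for $N \ge 3$ let
\[ \Sigma_N(a) = \{ \lambda \in \mathbb{C} : \; \Re \lambda + |\Im \lambda| \tan(\pi/N) < a \}. \]

\begin{defn}
A Metzler matrix $A$ is \define{$N$-sectorial} if, for every class $U$ and every real diagonal matrix $E$, all eigenvalues of $A_U + E$ other than its root lie in $\Sigma_N(\rho(A_U + E))$.
\end{defn}

Two known bounds supply examples. The \define{affinity} of a cycle $x_1 \to \cdots \to x_m \to x_{m+1} = x_1$ is $\sum_j \ln (A_{x_{j+1} x_j}/A_{x_j x_{j+1}})$, which may be $+\infty$.

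\begin{lem}
\label{lem:sectors}
Let $\lambda$ be a nonreal eigenvalue of an irreducible Metzler matrix $A$.
\begin{enumerate}
\item If no cycle is longer than $n$, where $n \ge 2$, then $|\Im \lambda| \le \cot(\pi/n)\,(\rho(A) - \Re \lambda)$.
\item If every cycle has affinity at most $F < \infty$, then $|\Im \lambda| < \frac{F}{2\pi}(\rho(A) - \Re \lambda)$.
\end{enumerate}
Hence any Metzler matrix with no cycle longer than $n$ is $(n+1)$-sectorial, and any Metzler matrix with all affinities at most $2\pi\cot(\pi/N)$ is $N$-sectorial.
\end{lem}

\begin{proof}
After adding a scalar to make $A$ nonnegative, (i) is the theorem of Kellogg and Stephens \cite{KS}, which refines a bound of Dmitriev and Dynkin \cite{DD}. For (ii), conjugate $A - \rho(A)$ by a positive diagonal matrix to make it infinitesimal stochastic. This preserves affinities. Ohga, Ito and Kolchinsky \cite[Eq.\ (10)]{OIK} then bound $|\Im \lambda|/(\rho(A) - \Re \lambda)$ by the maximum of $\tanh(F_c/2n_c)\cot(\pi/n_c)$ over cycles $c$, where $F_c$ is the affinity and $n_c$ the length. This is less than $F_c/2\pi$ whenever it is positive. The last claim follows because lengths and affinities do not depend on the diagonal.
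\end{proof}

\section{Elementary coarse-grainings}
\label{sec:moves}

Let $Z$ be a nonempty set of hidden states, and let $p \maps X \to X'$ collapse $Z$ to a point. A \define{stochastic section} of $p$ is a nonnegative matrix $s \maps \R^{X'} \to \R^X$ with $p_* s = 1$. In our situation it amounts to a probability distribution on $Z$.

\begin{defn}
A process $(X',H')$ is a \define{lumping} of $(X,H)$ along $Z$ if $p_* H = H' p_*$. It is a \define{dual lumping} along $Z$ if $Hs = sH'$ for some stochastic section $s$.
\end{defn}

In both cases $H' = p_* H s$, so both are coarse-grainings in the sense of \cite{BC}. For a lumping, all states of $Z$ must have the same rates to each state outside $Z$. For a dual lumping, probability must always enter $Z$ with the distribution $s$, and keep this distribution while it stays there. With uniform $s$ this is Buchholz's `exact lumpability' \cite{Buchholz}.

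\begin{defn}
A \define{ring} is a set $Z$ of at least three hidden states such that the graph of $H_Z$ is a single directed cycle and the diagonal entries of $H_Z$ are equal. A \define{move} is one of these operations, or its inverse:
\begin{enumerate}
\item deleting a hidden state that has no incoming edge,
\item a lumping or dual lumping along a set of two hidden states,
\item a lumping or dual lumping along a ring.
\end{enumerate}
The \define{size} of a move is the number of states deleted or merged.
\end{defn}

\begin{lem}
\label{lem:sound}
Deletions as in (i), and lumpings and dual lumpings along any set of hidden states, preserve behavior.
\end{lem}

\begin{proof}
A state with no incoming edge is never visited from the boundary. In the other cases $p_* \exp(tH) = \exp(tH') p_*$ or $\exp(tH) s = s \exp(tH')$, and we take the boundary block.
\end{proof}

\section{Positive networks}
\label{sec:networks}

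To prove the converse it helps to let signals be copied and amplified. We will restore conservation of probability in Section \ref{sec:completeness}. From here through that section we fix $N \ge 2$.

\begin{defn}
A \define{network} is a linear system $\dot{v} = Av + Bx$, $y = Cv + Dx$ with finitely many states, inputs and outputs, where $A$ is Metzler and $B,C,D$ are nonnegative. Its \define{transfer matrix} is $D + C(z-A)^{-1}B$. A state is \define{live} if it lies on a path from an input to an output.
\end{defn}

\begin{lem}
\label{lem:live}
If the set $U$ of live states is nonempty, $\rho(A_U)$ is the largest real pole of the transfer matrix.
\end{lem}

\begin{proof}
The other states do not affect the transfer matrix, so assume all states are live. Take $x$ in a class with root $\rho(A)$. As $z$ decreases to $\rho(A)$, the entry $(z-A)^{-1}_{xx}$ tends to infinity. Following a path through $x$ from an input to an output, we see that some entry of the transfer matrix is at least a positive constant times this one.
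\end{proof}

Let $\sim$ be the equivalence relation on networks generated by the following operations, none of which changes $D$.
\begin{enumerate}
\item[(N1)] Rename the states, or rescale them by positive numbers.
\item[(N2)] Remove a state that is not live.
\item[(N3)] Collapse a set $Z$ of states by a map $p$ with $p_* A = A' p_*$, $p_* B = B'$ and $C = C' p_*$.
\item[(N4)] Collapse a set $Z$ of states by a map $p$ with $A p^* = p^* A'$, $B = p^* B'$ and $C p^* = C'$.
\end{enumerate}
In (N3) and (N4) we require either that $|Z| = 2$, or that $3 \le |Z| \le N$ and $A_Z = b + c\Pi$, where $c > 0$ and $\Pi$ is the matrix of a cyclic permutation of $Z$. In the latter case we also require that no edge go from $Z$ to an output in (N3), or from an input to $Z$ in (N4).

We can \define{interconnect} networks by placing them side by side and joining them with wires of nonnegative weight. Wires may fork, which copies a signal, or join, which adds signals. Every closed loop must pass through a state.

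\begin{lem}
The relation $\sim$ preserves transfer matrices, and is compatible with interconnection and with the transposition $(A,B,C,D) \mapsto (A^T,C^T,B^T,D^T)$.
\end{lem}

\begin{proof}
Only interconnection needs comment. Placing another network alongside is harmless. Wiring then replaces $(A,B,C)$ by $(A + BK_1C, BK_2, K_3C)$, where the nonnegative matrices $K_j$ depend only on $D$ and the wires. This preserves the equations in (N1), (N3) and (N4), and makes no new state live. The extra requirement for $|Z| \ge 3$ ensures that $(BK_1C)_Z = 0$, and this requirement also persists.
\end{proof}

A \define{gadget} is a network with one input and one output. It is \define{strict} if $D = 0$. Nonnegative numbers are gadgets with no states, and they commute with all gadgets up to $\sim$. We write $gh$ for $h$ followed by $g$, and $g + h$ for the two in parallel. If $g$ is strict, $g^*$ is the feedback loop with input $x$ and output $y$ given by $y = x + gy$. At the level of transfer functions, $g^* = 1/(1-g)$.

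Write $\Delta$ for a fork, $\nabla$ for a join, and $\oplus$ for placing networks side by side.

\begin{defn}
A gadget $g$ is \define{natural} if $(g \oplus g)\Delta \sim \Delta g$ and $\nabla(g \oplus g) \sim g \nabla$.
\end{defn}

Thus two copies of a natural gadget can be merged if they receive the same signal, or if their outputs are added. In particular $g(h+h') \sim gh + gh'$ and $(h+h')g \sim hg + h'g$ for natural $g$ and arbitrary $h,h'$. Sums and products of natural gadgets are natural. The next lemma gives the two of Conway's identities that we need, with the naturality assumptions that make them valid here.

\begin{lem}
\label{lem:conway}
Let $g$ be a strict gadget.
\begin{enumerate}
\item If $g$ is natural, then $g^* \sim 1 + g g^*$.
\item If $u$ and $v$ are natural, $u g^* \sim v$ and $hu$ is strict, then $u(g + hu)^* \sim v(hv)^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The two copies of $g$ in $1 + gg^*$ receive the same signal, and merging them gives $g^*$. Likewise we can merge the two copies of $u$ in $u(g+hu)^*$. The result is the loop $y = ug^*(x + hy)$. Replacing $ug^*$ by $v$ gives $y = v(x + hy)$, which is also the result of merging the two copies of $v$ in $v(hv)^*$.
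\end{proof}

For $a \in \R$ let $e_a$ be the one-state gadget with $A = a$, $B = C = 1$ and $D=0$. We use the same symbol for its transfer function $1/(z-a)$. Let $\cP$ be the set of equivalence classes of gadgets built from nonnegative numbers and the $e_a$ by sums and products.

\begin{lem}
\label{lem:acyclic}
The set $\cP$ is a commutative semiring of natural gadgets, in which
\begin{equation}
\label{eq:resolvent}
e_a = e_b + (a-b) e_a e_b \qquad (b \le a).
\end{equation}
An element of $\cP$ is determined by its transfer function. Every strictly proper rational function with only real poles and with density positive on $(0,\infty)$ arises from $\cP$.
\end{lem}

\begin{proof}
Merging two copies of $e_a$ is an instance of (N3) or (N4), so $e_a$ is natural. For $b < a$ the gadget $(1 + (a-b)e_a)e_b$ has two states. After rescaling, both have output weight $1$, and both columns of $A$ sum to $a$. So (N3) collapses this gadget to $e_a$. Transposing gives $e_b(1 + (a-b)e_a) \sim e_a$. Hence
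\[ e_b e_a \sim e_b (1 + (a-b)e_a) e_b \sim e_a e_b , \]
which proves the first claim.

Given two elements of $\cP$, choose $a_1 \le \cdots \le a_m$ so that each of their monomials is a multiple of $\prod_{j \in I} e_{a_j}$ for some $I \subseteq \{1,\dots,m\}$. If $j < k$ with $j \notin I$ and $k \in I$, Eq.\ \eqref{eq:resolvent} rewrites this product using the index sets $(I \setminus \{k\}) \cup \{j\}$ and $I \cup \{j\}$. Both have a larger value of $\sum_{l \in I} 2^{-l}$, so the rewriting stops. At that point both elements are combinations of the products $e_{a_1} \cdots e_{a_j}$ with $0 \le j \le m$. These have linearly independent transfer functions, which proves the second claim.

For the third, shift $z$ and rescale so that the density is a probability density. O'Cinneide proved that a density positive on $(0,\infty)$ is of phase type if its transform is rational with a unique pole of largest real part \cite{OC90}. He also proved that a phase-type distribution with only real poles has a representation with bidiagonal $A$ \cite{OC91}. Its transform is then a polynomial in the $e_a$ with nonnegative coefficients.
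\end{proof}

\section{A semiring of natural gadgets}
\label{sec:semiring}

Elements of $\cP$ have only real poles. To obtain others we need feedback.

\begin{defn}
For $1 \le m \le N$, $b \in \R$ and $c \ge 0$, let $w = (ce_b)^m$. We call $R = w^*$ a \define{ring gadget} of length $m$. Its \define{root} is $r = b+c$, and its \define{denominator} is the rational function $q = 1 - w$.
\end{defn}

With $\omega = \exp(2\pi i/m)$ we have
\begin{equation}
\label{eq:ring}
(z-b)^m q = \prod_{j=0}^{m-1} (z - \lambda_j), \qquad \lambda_j = b + c\omega^j ,
\end{equation}
and for $0 < j \le m/2$,
\begin{equation}
\label{eq:angle}
\Im \lambda_j = \cot(\pi j/m)\,(r - \Re \lambda_j).
\end{equation}
So if $r < \nu$, all zeros and poles of $q$ lie in $\Sigma_N(\nu)$. Conversely, suppose $m \ge 3$ and $\Im \lambda \ge 0$. Then there is a unique pair $(b,c)$ with $\lambda_1 = \lambda$. It depends continuously on $\lambda$, and $r < \nu$ if and only if $\lambda \in \Sigma_m(\nu)$.

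The next lemma is the only place where we collapse a ring.

\begin{lem}
\label{lem:ring}
Let $R$ be a ring gadget with root $r < \nu$, and let
\[ u = (1 + (\nu - r)e_\nu) \sum_{j=0}^{m-1} e_b (ce_b)^j \in \cP . \]
Then $u$ has transfer function $q e_\nu$, and $uR \sim e_\nu \sim Ru$.
\end{lem}

\begin{proof}
Call the sum $u_0$. Its transfer function is $qe_r$. By Eq.\ \eqref{eq:resolvent} and transposition, it suffices to show $u_0 R \sim e_r$. This is clear if $c = 0$. Otherwise, merge the copies of $e_b$ that receive the same signal. This turns $u_0R$ into the gadget $G$ given by
\[ v_1 = e_b(x + cv_m), \qquad v_{j+1} = e_b(cv_j), \qquad y = v_1 + \cdots + v_m . \]
Now split each $e_b$ in two, with one copy feeding the cycle and the other feeding the output, and merge the copies that feed the output. This gives $G \sim e_b(1 + cG)$. On the right the cycle has no edge to the output, so (N3) collapses it to $e_r$; for $m=1$ there is nothing to collapse. Thus $G \sim e_b(1 + ce_r) \sim e_r$.
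\end{proof}

We do not know that $R$ is natural. However, Lemma \ref{lem:ring} lets a state $e_\nu$ with $\nu > r$ create and absorb copies of $R$. This suggests the following definition.

\begin{defn}
A \define{generator} is a gadget $e_\nu L$, where $L$ is a product, possibly empty, of ring gadgets with roots less than $\nu$. Let $\cK$ be the set of equivalence classes of gadgets built from nonnegative numbers and generators by sums and products.
\end{defn}

\begin{lem}
\label{lem:natural}
For each generator, $e_\nu L \sim L e_\nu$. The set $\cK$ is a commutative semiring of natural gadgets.
\end{lem}

\begin{proof}
Write $e = e_\nu$, and let $g$ be any gadget that commutes with $\cP$ up to $\sim$. For $R$ and $u$ as in Lemma \ref{lem:ring},
\[ R e g \sim R g e \sim R g u R \sim R u g R \sim e g R . \]
Hence $Leg \sim egL$. Taking $g = 1$ gives the first claim, and it then follows that $eL$ commutes with every such $g$. Taking $g \in \cP$ shows that generators commute with $\cP$. So we may also take $g$ to be a generator, and conclude that generators commute with each other.

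Next,
\[ e \nabla (R \oplus R) \sim R u \nabla (R \oplus R) \sim R \nabla (uR \oplus uR) \sim R \nabla (e \oplus e) \sim R e \nabla . \]
If $\nabla(eL \oplus eL) \sim eL\nabla$, it follows that
\[ \nabla(eRL \oplus eRL) \sim R e \nabla (L \oplus L) \sim R \nabla(eL \oplus eL) \sim R e L \nabla \sim eRL \nabla . \]
By induction every generator obeys the law for $\nabla$. The transpose of a generator is equivalent to a generator, so the law for $\Delta$ holds too. The distributive laws follow.
\end{proof}

If $e_\nu L R$ is a generator with $R = w^*$, Lemma \ref{lem:conway}(i) gives this equation in $\cK$:
\begin{equation}
\label{eq:unroll}
e_\nu L R = e_\nu L + w \cdot e_\nu L R .
\end{equation}
We would like to solve it by subtracting, but $\cK$ has no subtraction. To work around this, write $f \preceq g$ if $f + h = Mg$ for some $h \in \cK$ and some number $M > 0$. Write $f \asymp g$ if also $g \preceq f$. This preorder respects sums and products. By Eq.\ \eqref{eq:resolvent}, $e_b \preceq e_a$ and $e_a e_b \preceq e_a$ when $b < a$.

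\begin{lem}
\label{lem:order}
Every generator obeys $e_\nu L \asymp e_\nu$.
\end{lem}

\begin{proof}
It suffices to show $e_\nu LR \asymp e_\nu L$. By Eq.\ \eqref{eq:unroll} this follows from $w \cdot e_\nu LR \preceq e_\nu L$. Choose $\mu < \nu$ exceeding the roots of all the ring gadgets in $LR$. Then $w \preceq e_\mu$, and the element $u$ of Lemma \ref{lem:ring} obeys $e_\nu \preceq e_b + e_\nu e_b \preceq u$. So
\[ w \cdot e_\nu LR \; \preceq \; (e_\mu LR)\, e_\nu \; \preceq \; (e_\mu LR)\, u \; = \; (e_\mu L)\, e_\nu \; \preceq \; e_\nu L , \]
where the last step uses $e_\nu L = e_\mu L + (\nu - \mu)\, e_\nu \cdot e_\mu L$.
\end{proof}

We can now prove completeness within $\cK$.

\begin{thm}
\label{thm:semiring}
An element of $\cK$ is determined by its transfer function.
\end{thm}

\begin{proof}
Suppose $f,g \in \cK$ have the same transfer function. Expand them as sums of monomials in the generators with positive coefficients. The constant terms agree, so we may discard them. Every other monomial has a density positive on $(0,\infty)$, so we may assume neither sum is empty. Erasing all ring gadgets gives $\bar{f}, \bar{g} \in \cP$, with $\bar f \asymp f$ and $\bar g \asymp g$ by Lemma \ref{lem:order}.

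Suppose $h,h' \in \cP$ are strict and nonzero, and the density of $h$ is at most $M$ times that of $h'$. Then $2Mh' - h$ arises from $\cP$ by Lemma \ref{lem:acyclic}, so $h \preceq h'$. We use this twice. First, the densities of $\bar f$ and $\bar g$ are both comparable to that of $f$, so $f \asymp g$. Second, let $\rho$ be the largest $a$ such that $e_a$ occurs in $\bar f$. The density of $\bar f$ is asymptotic to a positive multiple of $t^j$ at $0$, and of $t^k \exp(\rho t)$ at infinity, for some $j,k$. In particular $\bar g$ gives the same $\rho$. For $a < \rho$, convolution with $\exp(at)$ raises $j$ and preserves $k$. Hence $e_a f \preceq f$.

Let $J = \{h \in \cK : h \preceq f\}$. Let $\cK_0$ be the subsemiring generated by the nonnegative numbers and the generators $e_\nu L$ with $\nu < \rho$. By what we just showed and Lemma \ref{lem:order}, $\cK_0 J \subseteq J$. So the additive group completion $\widehat{J}$ is a module over the commutative ring $\widehat{\cK}_0$.

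Let $R = w^*$ be a ring gadget occurring in $f$ or $g$. We claim that $q = 1-w$ is invertible in $\widehat{\cK}_0$. Choose $\mu$ strictly between the root of $R$ and $\rho$. Eq.\ \eqref{eq:resolvent} gives $e_b = e_\mu(1 - (\mu - b)e_b)$, so $w = v e_\mu$ for some $v \in \widehat{\cK}_0$. Eq.\ \eqref{eq:unroll} gives $q \cdot e_\mu R = e_\mu$. Thus
\[ q\,(1 + v \cdot e_\mu R) = q + w = 1 . \]

Let $Q$ be the product of these elements $q$ over all occurrences of ring gadgets in $f$ and $g$. By Eq.\ \eqref{eq:unroll}, multiplying a monomial by $Q$ removes its ring gadgets one at a time. So $Q(f - g) = h - h'$ in $\widehat{J}$ for some $h,h' \in \cP \cap J$. These have the same transfer function, so they are equal. Since $Q$ is invertible, $f = g$ in $\widehat{J}$. That is, $f + k = g + k$ for some $k \in J$.

It remains to cancel $k$. By induction $nf + k = ng + k$ for every positive integer $n$. For large $n$ we can write $nf = k + k_1$ and $ng = k + k_2$. Then
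\[ 2nf = nf + k + k_1 = ng + k + k_1 = ng + nf , \]
and in the same way $2ng = nf + ng$. Multiplying by $1/2n$ gives $f = g$.
\end{proof}

From now on we identify elements of $\cK$ with their transfer functions. We need to know that there are enough of them.

\begin{defn}
A strictly proper real rational function is \define{full} if its density is positive on $[0,\infty)$ and it has a simple real pole $a$ such that all its other poles lie in $\Sigma_N(a)$.
\end{defn}

\begin{lem}
\label{lem:full}
Every full function $\phi$ lies in $\cK$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:acyclic} we may assume $\phi$ has a nonreal pole, so $N \ge 3$. The density of $\phi$ is at least $\gamma \exp(at)$ for some $\gamma > 0$. Choose $\nu < a$ so that the other poles lie in $\Sigma_N(\nu)$. For each pole in the upper half-plane, counted with multiplicity, take the ring gadget of length $N$ that has this pole as $\lambda_1$. Let $L$ be the product of these gadgets and $Q$ the product of their denominators. Then $g = e_\nu L \in \cK$ has transfer function $e_\nu/Q$, and $\phi/g$ has only real poles. By Lemma \ref{lem:order} we have $e_\nu g \preceq e_a$, say $e_\nu g + h = M e_a$.

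Let $\Omega$ be the multiset of nonreal zeros of $Q$. Their real parts are less than $\nu$, so we can choose $d$ with $|\lambda - d| < \nu - d$ for all $\lambda \in \Omega$. Let $P_k$ be the real polynomial of degree less than $|\Omega|$ that interpolates $(z-d)^k \phi/g$ on $\Omega$, with multiplicities. Put $\phi_k = P_k e_d^k$. Then $\phi - \phi_k g$ has only real poles.

The coefficients of $P_k$ in powers of $z-d$ are $o((\nu-d)^k)$, since the interpolation data are. The density of $e_d^j$ is
\[ \frac{t^{j-1}}{(j-1)!} \exp(dt) \le (\nu - d)^{1-j} \exp(\nu t). \]
So, given $\epsilon > 0$, for large $k$ the density of $\phi_k$ has absolute value at most $\epsilon \exp(\nu t)$. Now write
\[ \phi = (\phi_k + 2\epsilon e_\nu)\, g + 2 \epsilon h + (\phi - \phi_k g - 2 \epsilon M e_a). \]
Both functions in parentheses have only real poles. The first has positive density. The second has density at least $(\gamma - 3\epsilon M)\exp(at)$. For small $\epsilon$, both lie in $\cP$.
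\end{proof}

\section{Closing feedback loops}
\label{sec:loops}

To reach an arbitrary network from $\cK$ we must be able to close loops. Call a strict element $g \in \cK$ \define{good} if the gadget $g^*$ is equivalent to an element of $\cK$. For example, $ce_a$ is good for $c \ge 0$, since $(ce_a)^*$ is the network $1 + ce_{a+c}$. We have two ways to transfer goodness.

\begin{lem}
\label{lem:add}
If $g$ is good and $h \in \cK$ is strict, then $g + h$ is good if and only if $h/(1-g)$ is good.
\end{lem}

\begin{proof}
Let $v \in \cK$ be the class of $g^*$, so $hv = h/(1-g)$. Lemma \ref{lem:conway}(ii) with $u = 1$ gives $(g+h)^* \sim v(hv)^*$. Part (i) then gives $(hv)^* \sim 1 + h(g+h)^*$.
\end{proof}

\begin{lem}
\label{lem:exchange}
Let $R,R'$ be ring gadgets with roots less than $\nu$ and denominators $q,q'$. Suppose $W,W' \in e_\nu \cK$ obey $q(1-W) = q'(1-W')$. If $W'$ is good, then so is $W$.
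\end{lem}

\begin{proof}
Write $e = e_\nu$, $W = he$ and $W' = h'e$. Take $w,u$ and $w',u'$ as in Lemma \ref{lem:ring}. By hypothesis $w + hu$ and $w' + h'u'$ have the same transfer function, so they are the same element $g \in \cK$. Since $uR \sim e \sim u'R'$, Lemma \ref{lem:conway}(ii) gives
\[ u g^* \sim e W^*, \qquad u' g^* \sim e (W')^* . \]
Hence $u' e W^* \sim e u (W')^*$. Multiply on the left by $h^2 R'$ and use $R'u' \sim e$:
\[ W^2 W^* \sim h^2 (R' e)\, u\, (W')^* . \]
Each factor on the right lies in $\cK$. Finally $W^* \sim 1 + W + W^2 W^*$ by Lemma \ref{lem:conway}(i).
\end{proof}

Lemma \ref{lem:exchange} lets us multiply $1-W$ by a ratio of two denominators. We next show that such ratios can move zeros in any direction. Fix $\nu$. Call a sequence of rational functions \define{basic} if it has the form $q_k/q$ or $q/q_k$, where these are denominators of ring gadgets of a common length, with parameters $(b_k,c_k) \to (b,c)$ and $b + c < \nu$.

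\begin{lem}
\label{lem:factor}
Let $E_k \to E$ be monic real polynomials of the same degree, all with zeros in $\Sigma_N(\nu)$. Then along a subsequence, $E_k/E$ is a finite product of basic sequences.
\end{lem}

\begin{proof}
Pass to a subsequence along which the number of real zeros is constant and the zeros, suitably labeled, converge. We can then treat the real irreducible factors of $E_k$ separately.

For a linear factor, $(z - \mu_k)/(z - \mu)$ is basic for large $k$: use length $1$, a fixed $b < \mu$, and $c_k = \mu_k - b$.

Next take a factor $(z - \mu_k)(z - \bar\mu_k)$ with $\Im \mu_k > 0$ and $\mu_k \to \mu$. We use induction on the least $m \ge 3$ with $\mu \in \Sigma_m(\nu)$; note that $m \le N$. Take the ring gadgets of length $m$ having $\mu_k$ and $\mu$ as $\lambda_1$. They give a basic sequence $q_k/q$. By Eq.\ \eqref{eq:ring}, it suffices to treat the factors $z - b_k$ and the factors from the remaining $\lambda_j$. The real ones are covered by the linear case. The others form conjugate pairs with $2 \le j < m/2$, so they occur only when $m \ge 5$. Since $j/m \ge 1/(m-1)$, Eq.\ \eqref{eq:angle} puts their limits in $\Sigma_{m-1}(\nu)$, and the inductive hypothesis applies.
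\end{proof}

\begin{lem}
\label{lem:small}
Let $\nu < b < a$ and $0 < \eta < a-b$. Let $a_k \to a$, let $\kappa_k \to 0$ with $\kappa_k > 0$, and let $\psi_k$ be a finite product of basic sequences. Then for large $k$ the function
\[ W_k = 1 - \psi_k\,(1 - \eta e_b)(1 - \kappa_k e_{a_k}) \]
lies in $e_\nu \cK$ and is good.
\end{lem}

\begin{proof}
Choose a contour $\Gamma$ in the half-plane $\Re z < \nu$ that surrounds the points $\lambda_j$ and the center of each limiting ring gadget. For large $k$ it surrounds the poles of $\psi_k$, and $\psi_k \to 1$ uniformly on and outside $\Gamma$. The function $W_k$ is strictly proper, with density
\[ \alpha_k \exp(a_k t) + \beta_k \exp(bt) + \frac{1}{2\pi i}\oint_\Gamma (1 - \psi_k)(1 - \eta e_b)(1 - \kappa_k e_{a_k}) \exp(zt)\, dz , \]
where
\[ \alpha_k = \kappa_k \psi_k(a_k)\Big(1 - \frac{\eta}{a_k - b}\Big) > 0, \qquad \beta_k \to \eta . \]
The integral and its derivative in $t$ are $o(1)\exp(\nu t)$, uniformly for $t \ge 0$. So for large $k$ the function $(z - \nu)W_k$ is positive at infinity, and has density
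\[ \alpha_k (a_k - \nu)\exp(a_k t) + \beta_k (b - \nu) \exp(bt) + o(1)\exp(\nu t) > 0 . \]
It has a simple pole at $a_k$, and its other poles lie in $\Sigma_N(a_k)$. Thus it is a positive constant plus a full function, and $W_k \in e_\nu \cK$ by Lemma \ref{lem:full}.

For goodness we use induction on the number of factors in $\psi_k$. If there are none, then $W_k = \eta e_b + h$, where
\[ h = (1 - \eta e_b)\kappa_k e_{a_k} = \kappa_k e_b \,(1 + (a_k - b - \eta)e_{a_k}) \in \cP . \]
Since $\eta e_b$ and $\kappa_k e_{a_k}$ are good, so is $W_k$, by Lemma \ref{lem:add}. The first paragraph applies to every partial product of $\psi_k$, so Lemma \ref{lem:exchange} lets us insert the factors one at a time.
\end{proof}

We can now close a loop by raising its gain gradually from $0$ to $1$.

\begin{prop}
\label{prop:good}
Suppose $f_\theta = f/(1 - \theta f)$ is full for every $\theta \in [0,1]$. Then $f$ is good.
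\end{prop}

\begin{proof}
Each $f_\theta$ lies in $\cK$. Let $\theta < \theta'$. If $\theta f$ and $(\theta' - \theta) f_\theta$ are good, then so is $\theta' f$, by Lemma \ref{lem:add}. Since $0$ is good, it suffices to show that $(\theta' - \theta)f_\theta$ is good whenever $\theta' - \theta$ is small enough. Suppose not. Then there are $\theta_k < \theta'_k$ with a common limit $\tau$ such that no $v_k = (\theta'_k - \theta_k)f_{\theta_k}$ is good.

Write $f = P/Q$ in lowest terms with $Q$ monic. Then $f_\theta = P/(Q - \theta P)$ is also in lowest terms. Since it is full,
\[ Q - \theta P = (z - a_\theta)E_\theta , \]
where $E_\theta$ is monic with zeros in $\Sigma_N(a_\theta)$. Both $a_\theta$ and $E_\theta$ depend continuously on $\theta$. The residue of $f_\theta$ at $a_\theta$ is positive, so $P(a_\theta) > 0$. Hence $Q - \theta' P$ is negative at $a_\theta$ when $\theta' > \theta$, and so $a_{\theta'} > a_\theta$. Put $a_k = a_{\theta_k}$ and $\kappa_k = a_{\theta'_k} - a_k > 0$. Then
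\[ 1 - v_k = \frac{Q - \theta'_k P}{Q - \theta_k P} = \psi_k\,(1 - \kappa_k e_{a_k}), \qquad \psi_k = \frac{E_{\theta'_k}/E_\tau}{E_{\theta_k}/E_\tau}. \]
Choose $\nu < b < a_\tau$ so that the zeros of $E_\tau$ lie in $\Sigma_N(\nu)$. The same then holds for $E_\theta$ with $\theta$ near $\tau$; when $N = 2$ this uses the fact that all these zeros are real. By Lemma \ref{lem:factor} we may assume $\psi_k$ is a finite product of basic sequences.

Write the density of $f_{\theta_k}$ as the contribution of the pole $a_k$ plus an integral over a fixed contour in $\Re z < \nu$. This shows that the density times $\exp(-a_k t)$ converges uniformly on $[0,\infty)$. The limit is bounded and bounded away from zero, since $f_\tau$ is full. So for large $k$ these functions lie between fixed positive constants $\gamma$ and $M$. The density of $(1 - \eta e_b)f_{\theta_k}$ is then at least
\[ \Big(\gamma - \frac{\eta M}{a_k - b}\Big)\exp(a_k t). \]
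Thus we can fix $0 < \eta < a_\tau - b$ so that $h_k = (1 - \eta e_b)v_k$ is full for all large $k$. Now
\[ \eta e_b + h_k = 1 - (1 - \eta e_b)(1 - v_k) \]
is the function $W_k$ of Lemma \ref{lem:small}, so it is good for large $k$. By Lemma \ref{lem:add}, so is $h_k/(1 - \eta e_b) = v_k$. This is a contradiction.
\end{proof}

\begin{thm}
\label{thm:networks}
Two networks whose matrices $A$ are $N$-sectorial are equivalent if and only if they have the same transfer matrix.
\end{thm}

\begin{proof}
A matrix with entries in $\cK$ gives a network, with one gadget running from each input to each output. Call a network \define{standard} if it is equivalent to one of these. By Thm.\ \ref{thm:semiring} it suffices to show that $(A,B,C,D)$ is standard when $A$ is $N$-sectorial. By naturality, standard networks stay standard when we multiply them on either side by a constant nonnegative matrix, or add one. So it suffices to treat $[A] = (A,1,1,0)$.

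Suppose $[A']$ is standard. Let $x$ be a state and let $\beta$ be a nonnegative row vector with $\beta_x > 0$. Give $[A']$ an extra input along $\delta_x$ and an extra output along $\beta$. Feeding this output into this input produces $[A' + \delta_x \beta]$. In standard form, the gadget in the new loop is $f = \beta(z - A')^{-1}\delta_x$. If $f$ is good, we can replace the loop by an element of $\cK$ and use naturality to conclude that $[A' + \delta_x\beta]$ is standard. Moreover
\[ f_\theta = \frac{f}{1 - \theta f} = \beta(z - A_\theta)^{-1}\delta_x, \qquad A_\theta = A' + \theta \delta_x \beta . \]
The density of $f_\theta$ is at least $\beta_x \exp(tA_\theta)_{xx} > 0$. So to apply Prop.\ \ref{prop:good} we need only check the poles.

We build $A$ by such steps in two rounds. Start with a diagonal matrix whose entries $d_x < A_{xx} - 1$ are far apart. Its network is standard. In the first round, for each $x$ in turn, take $\beta_x = 1$ and $\beta_y = A_{xy}$ for $y \ne x$. If the $d_x$ are far enough apart, the Gershgorin discs of every $A_\theta$ in this round are disjoint. Its eigenvalues are then real and simple, so $f_\theta$ is full.

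The off-diagonal entries now agree with those of $A$. In the second round, for each $x$ in turn, take $\beta = (A_{xx} - d_x - 1)\delta_x^T$. Then $f_\theta$ is a positive multiple of $(z - A_\theta)^{-1}_{xx}$, which depends only on the class $U$ of $x$. The root of $(A_\theta)_U$ is a simple pole of this function. Since $A$ is $N$-sectorial, the other poles lie in the required sector. So $f_\theta$ is again full.
\end{proof}

Every Metzler matrix is $N$-sectorial for large $N$. So Thm.\ \ref{thm:networks} also shows how to generate all continuous-time positive realizations of a transfer matrix from any one of them. For background on positive realizations, see Benvenuti and Farina \cite{BF}.

\section{Completeness for open Markov processes}
\label{sec:completeness}

The chain of networks in Thm.\ \ref{thm:networks} need not conserve probability. We repair this with a Doob transform, and obtain the theorem promised in the Introduction.

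\begin{thm}
\label{thm:main}
Two open Markov processes have the same behavior if and only if they are joined by a finite chain of moves. Moves of size at most $N$ suffice if the hidden blocks $H_V$ of both processes are $N$-sectorial. In particular:
\begin{enumerate}
\item moves of size at most $n+1$ suffice if no cycle of hidden states is longer than $n$, where $n \ge 2$;
\item moves of size at most $N$ suffice if every cycle of hidden states has affinity at most $2\pi\cot(\pi/N)$;
\item moves of size at most $2$ suffice if both processes are detailed balanced with respect to positive distributions.
\end{enumerate}
\end{thm}

\begin{proof}
Moves preserve behavior by Lemma \ref{lem:sound}. Detailed balance makes all affinities zero. So by Lemma \ref{lem:sectors} it suffices to prove the second sentence. We first assume that in both processes every hidden state can be reached from the boundary.

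To such a process we associate a network with
\[ A = H_V, \qquad B = H_{V\partial}, \qquad C = \begin{bmatrix} C_\partial \\ c \end{bmatrix} = \begin{bmatrix} H_{\partial V} \\ \one \end{bmatrix}, \qquad D = 0 . \]
The last output records the total probability in the hidden states. The columns of $H$ sum to zero, so $\one C_\partial + zc = \one(z - A)$, and thus
\begin{equation}
\label{eq:conservation}
(\one C_\partial + zc)(z-A)^{-1}B = -\one H_\partial .
\end{equation}
Eqs.\ \eqref{eq:schur} and \eqref{eq:conservation} show that the behavior determines the transfer matrix. By Thm.\ \ref{thm:networks}, the networks of our two processes are joined by a chain of operations (N1)--(N4).

We turn each network in this chain into an open Markov process. Discard the states that cannot be reached from an input, and define the row vector
\[ h(z) = (\one C_\partial + zc)(z - A)^{-1}. \]
It vanishes at states that are not live. The transfer matrix has no positive pole, so $h(z) \ge 0$ for $z > 0$ by Lemma \ref{lem:live}. Eq.\ \eqref{eq:conservation} depends only on the transfer matrix, so $h(z)B = -\one H_\partial$. Hence $h_x(z)$ stays bounded as $z$ decreases to $0$ if $x$ is fed directly by an input. The inequality $h(z)(z - A) \ge 0$ gives $h_y(z) A_{yx} \le (z - A_{xx})h_x(z)$, so boundedness spreads along edges. Thus the limit $h = h(0)$ exists, and
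\[ h \ge 0, \qquad hA + \one C_\partial = 0, \qquad hB + \one H_\partial = 0 . \]
In particular, if $h_x = 0$ then $x$ has no edge to $\partial$ or to a state where $h$ is positive. Keep as hidden states those with $h_x > 0$. Keep the block $H_\partial$, and set
\[ H_{yx} = h_y A_{yx}/h_x, \qquad H_{jx} = (C_\partial)_{jx}/h_x, \qquad H_{yj} = h_y B_{yj} \qquad (j \in \partial). \]
The equations for $h$ say that $H$ is infinitesimal stochastic. At the two ends of the chain $h = \one$, and we recover the given processes.

Operations (N1) and (N2) leave this process unchanged. For (N3) and (N4), a state outside $Z$ is kept on one side just when it is kept on the other, and the merged state is kept just when some state of $Z$ is. In (N3) we have $h = h' p_*$, and the equations defining (N3) become $p_* H = H' p_*$. In (N4) we have $h' = h p^*$, and the equations become $Hs = sH'$, where $s$ is the distribution on $Z$ proportional to $h$. If at most one state of $Z$ is kept, the two processes are therefore the same. Otherwise all of $Z$ is kept, since $Z$ is either a pair or strongly connected. Conjugating by $h$ preserves the graph and the diagonal of $A_Z$, so $Z$ is a pair or a ring. Thus we have a move of size at most $N$.

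It remains to remove hidden states that cannot be reached from the boundary. If there are any, then some class $U$ of them has no edge entering it from outside. Form an auxiliary process with hidden set $U$ and boundary $(X \setminus U) \sqcup \{d\}$. The new state $d$ jumps into $U$ with rates given by the positive eigenvector of $H_U$, normalized to sum to $1$. Collapsing $U$ to one state is then a dual lumping, so it preserves behavior. By the case already treated, it can be achieved by moves of size at most $N$, through processes whose hidden states can all be reached. The behavior shows that none of these processes has an edge into $d$. So we can erase $d$ from each of them and restore the original boundary. The steps remain moves. They replace $U$ by a single state with no incoming edge, which we delete. The other classes are unchanged, so we can repeat this until all hidden states can be reached.
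\end{proof}

When we compose or tensor open Markov processes as in \cite{BC}, hidden states stay hidden and gain no new edges. So a move on one piece is a move on the whole, and Thm.\ \ref{thm:main} gives the following.

\begin{cor}
\label{cor:presentation}
Let $\mathsf{Mark}$ be the symmetric monoidal category of finite sets and isomorphism classes of open Markov processes. Having the same behavior is a monoidal congruence on $\mathsf{Mark}$, and it is generated by the moves.
\end{cor}

Taking one input and one absorbing output, we also see that any two representations of a phase-type distribution are joined by moves.

\section{How large the moves must be}
\label{sec:sharp}

Could a different choice of rules use fewer states? To exclude this, we consider the most general sound rule of a given size.

\begin{defn}
Two open Markov processes $(X,H)$ and $(X',H')$ differ by an \define{$N$-replacement} if they have sets $Z, Z'$ of at most $N$ hidden states, with $X \setminus Z = X' \setminus Z'$, such that they have the same behavior when all of $X \setminus Z$ is regarded as the boundary.
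\end{defn}

Every move of size at most $N$ is an $N$-replacement. So is any valid equation between processes with at most $N$ hidden states, applied inside a larger process. Let $\Lambda$ be the common Schur complement on $X \setminus Z$. By Eq.\ \eqref{eq:schur}, the two processes have the same edges between states outside $Z$. Also, two such states are joined by a path through $Z$ if and only if they are joined by a path through $Z'$.

\begin{thm}
\label{thm:sharp}
Both bounds in Thm.\ \ref{thm:main} are sharp.
\begin{enumerate}
\item For each $n \ge 3$ there are two open Markov processes with the same behavior, and no cycle longer than $n$, that are not joined by any chain of $n$-replacements.
\item For each $N \ge 2$ and $F > 2\pi\cot(\pi/N)$ there are two open Markov processes with the same behavior, and all cycles of hidden states of affinity at most $F$, that are not joined by any chain of $N$-replacements.
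\end{enumerate}
\end{thm}

\begin{proof}
We begin with (ii), which is simpler. Arrange $m$ hidden states in a circle, with rate $\exp(F/2m)$ clockwise and $\exp(-F/2m)$ counterclockwise. Add one boundary state, joined to each of these in both directions at rate $\epsilon$. The second process is the lumping along the whole circle. The hidden block of the first process has the eigenvalue
\[ \lambda = -\epsilon - 2\cosh(F/2m)(1 - \cos(2\pi/m)) + 2i \sinh(F/2m)\sin(2\pi/m), \]
and that of the second does not. Since $\tanh(F/2m)\cot(\pi/m) \to F/2\pi$, we can choose $m$ and $\epsilon$ so that $|\Im \lambda| > \cot(\pi/N)\,|\Re \lambda|$. A principal submatrix of an infinitesimal stochastic matrix has root at most $0$. So by Lemma \ref{lem:sectors}(i), it cannot have $\lambda$ as an eigenvalue if it has at most $N$ rows. For an $N$-replacement we have
\[ \det(z - H_V) = \det(z - H_Z)\det \Lambda_{V \setminus Z}, \]
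and likewise for $H'$, with the same second factor. Thus $N$-replacements preserve the multiplicity of $\lambda$ in the hidden block. This proves (ii).

For (i), take hidden states $x_1 \to x_2 \to \cdots \to x_n$ with all rates $1$. Let $x_n$ jump to $x_1$ at rate $2^{-n}$ and to an output at rate $1 - 2^{-n}$. This class has characteristic polynomial $(z+1)^n - 2^{-n}$. Its root is $\rho = -1/2$, and it has the eigenvalue $\lambda = -1 + \exp(2\pi i/n)/2$. The first process has two copies of this class with a common output, and two inputs, each jumping at rate $1$ to $x_1$ in its own copy. The second has one copy, fed by both inputs. In both processes the transfer function from either input to the output is
\[ \frac{1 - 2^{-n}}{(z+1)^n - 2^{-n}}, \]
so they have the same behavior. Since $\Im \lambda = \cot(\pi/n)(\rho - \Re \lambda)$, Lemma \ref{lem:sectors}(i) gives:
\begin{quote}
$(\dagger)$ If a Metzler matrix has at most $n$ rows, root at most $\rho$, and eigenvalue $\lambda$, then it is irreducible, with exactly $n$ rows and root $\rho$.
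\end{quote}

Consider any process with this behavior. For the rest of the proof, paths have only hidden states in their interior, and `class' means a class of live states of the network $(H_V, H_{V\partial}, H_{\partial V},0)$. By Lemma \ref{lem:live} every class has root at most $\rho$. Call it `critical' if its root is $\rho$. Our first process has the following two properties, while the second lacks (b):
\begin{enumerate}
\item[(a)] every class with eigenvalue $\lambda$ is critical;
\item[(b)] there are exactly two critical classes $U_1$ and $U_2$, and $U_j$ can be reached from the $j$th input but not from the other.
\end{enumerate}
We show that an $n$-replacement preserves these properties together. Note that they force $U_j$ to have eigenvalue $\lambda$, since $\lambda$ is a pole of the transfer function from the $j$th input.

A replacement preserves reachability among the states outside $Z$. So the classes $U$ not contained in $Z$ correspond bijectively to the classes $U'$ not contained in $Z'$, with $U \setminus Z = U' \setminus Z'$. A path between two states of $U$ stays in $U$, so
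\[ \det(z - H_U) = \det(z - H_{U \cap Z}) \det \Lambda_{U \setminus Z}, \]
and likewise for $U'$. As $U \cap Z$ is a proper subset of $U$, it is empty or has root less than $\rho$. By $(\dagger)$ the first factor vanishes at neither $\rho$ nor $\lambda$. Hence $U$ is critical just when $U'$ is, and has eigenvalue $\lambda$ just when $U'$ does. Classes contained in $Z'$ obey (a) by $(\dagger)$. So the new process obeys (a).

For (b), suppose first that neither $U_j$ lies in $Z$. Then the live states in $Z$, if any, form a block with root less than $\rho$. Regard $Z$ as a network in its own right. Its inputs are the outside states that are in the boundary or can be reached from it, and its outputs are the outside states that are in the boundary or can reach it. Its live states are exactly those just mentioned, and its transfer matrix equals that of $Z'$. By Lemma \ref{lem:live}, $Z'$ contains no critical class. So (b) persists.

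Otherwise, say $U_1 \subseteq Z$. Then $Z = U_1$ by $(\dagger)$. In the new process some class reached from the first input has eigenvalue $\lambda$. By the correspondence above, this class lies in $Z'$. By $(\dagger)$ it is critical and equals $Z'$. If the second input could reach it, there would be a path from that input through $Z'$ to the boundary. There would then be such a path through $Z = U_1$ in the old process, contrary to (b). So (b) persists in this case too.
\end{proof}

\begin{cor}
\label{cor:finite}
The congruence of Cor.\ \ref{cor:presentation} is not generated by any family of equations with a bounded number of hidden states, even if the family is infinite.
\end{cor}

\end{document}
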